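\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Down}{Down}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ob}{Ob}
\newcommand{\last}{\mathop{\mathfrak{last}}\nolimits}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\ktag}[1]{\href{https://kerodon.net/tag/#1}{#1}}

\title[Reedy categories as localizations: a short proof]{A short proof that
  finite Reedy categories are localizations of finite direct categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

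\begin{document}

\begin{abstract}
  To a Reedy category $C$, Sato associated a direct category $\Down(C)$, finite
  if $C$ is finite, and an $(\infty,1)$-localization $\Down(C)\to C$.
  We give a short proof of this theorem, for the same category and the same
  functor. Two adjunctions between ordinary categories connect each comma
  category of the functor to a category with a terminal object. The theorem then
  follows from the pointwise formula for Kan extensions and the cofinality of
  right adjoints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Our aim is a short, self-contained proof of the following theorem of Sato:

\begin{theorem}[{\cite[Theorem~1.1]{sato}}]\label{thm:main}
  For every Reedy category $C$, the category $\Down(C)$ of
  Definition~\ref{def:down} is direct, and the functor
  $\last\colon\Down(C)\to C$ of Definition~\ref{def:last} is an
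  $(\infty,1)$-localization at the morphisms that it sends to identities.
  If $C$ is finite, then so is $\Down(C)$.
\end{theorem}

The last sentence is what sets the theorem apart from an older one:

\begin{theorem}[{Earlier result, \cite[Tag~\ktag{02MD}]{kerodon}}]\label{thm:earlier}
  Every simplicial set is an $(\infty,1)$-localization of the nerve of a poset.
\end{theorem}

A version for relative categories goes back to Barwick and Kan~\cite{barwick-kan}.
These results proceed by subdivision, and the nerve of a finite Reedy category may
have infinitely many non-degenerate simplices, so they do not yield finiteness.
Kraus and Sattler~\cite{kraus-sattler}, with homotopy type theory in view, proposed
direct replacements for a restricted class of Reedy categories; see
\cite[Section~1]{sato} on the extent of that class. More recently,
Cherradi~\cite{cherradi} constructed absolutely dense functors from strict direct
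categories to generalized direct ones. None of these results is used below.

The only previous proof of Theorem~\ref{thm:main} known to us is Sato's. It analyzes
the hom-posets of a larger category, equips that category with a Reedy structure, and
shows that a quotient of it is equivalent to $\Down(C)$ \cite[Sections~4--6]{sato}.
It then obtains the localization property from six endofunctors of simplicial sets,
related by two families of universal localizations and by two families of inner
anodyne maps built horn by horn \cite[Sections~8--9]{sato}. We keep Sato's
construction and need none of these steps.

Here is the idea. An object of $\Down(C)$ is a chain
$X=(X_0\twoheadrightarrow\dotsb\twoheadrightarrow X_m)$ in $C_-$, and $\last X=X_m$.
Let $F$ be a functor on $\Down(C)$ inverting the morphisms that lie over identities.
Its left Kan extension along $\last$, evaluated at $c$, is the colimit of $F(X)$ over
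all pairs $(X,\,f\colon X_m\to c)$. We compute this colimit in two moves:
\[
  (X_0\twoheadrightarrow\dotsb\twoheadrightarrow X_m\to c)
  \;\longmapsto\;
  (X_0\twoheadrightarrow\dotsb\twoheadrightarrow X_m\twoheadrightarrow z\rightarrowtail c)
  \;\longmapsto\;
  (z\rightarrowtail c).
\]
The first factors $f$ and absorbs its $C_-$-part into the chain. The second forgets
all of the chain except its end. Each move is one half of an adjunction, and neither
changes the colimit. We arrive in the slice $C_+/c$, which has a terminal object.
So the colimit is the value of $F$ on the one-term chain $c$, and the localization
property follows formally.

Recognizing a localization through Kan extensions and cofinality is a standard
strategy, familiar from the last vertex functor on a category of simplices; compare
\cite[Chapter~9]{radulescu-banu} and \cite[Section~7.3]{cisinski}. Our contribution
is the pair of adjunctions that makes it work for $\Down(C)$. Criteria asking for
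contractible categories of lifts, such as Hinich's~\cite{hinich}, do not apply to
$\last$: for the three-element poset $C=(a\twoheadrightarrow b\rightarrowtail c)$,
the morphism $a\to c$ has no lift at all.

The paper runs as follows. Section~\ref{sec:prelim} states the definitions and the two
textbook results that we use. Section~\ref{sec:down} recalls $\Down(C)$, and
Section~\ref{sec:direct} proves directness and finiteness. The two adjunctions are
constructed in Section~\ref{sec:adj} and applied in Section~\ref{sec:loc}.
Section~\ref{sec:conclusion} assembles Theorem~\ref{thm:main}.

From Section~\ref{sec:down} on, $C=(C,C_-,C_+)$ denotes a fixed Reedy category.

\section{Preliminaries}
\label{sec:prelim}

We first recall Reedy categories, and then the required facts on quasicategories.
Categories are small and are identified with their nerves. We argue classically, as
does the $(\infty,1)$-categorical part of \cite{sato}; the constructive status of the
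$1$-categorical results there is not addressed.

\subsection{Direct and Reedy categories}

\begin{definition}[{see \cite[Sections~5.1--5.2]{hovey}}]
  A category is \emph{direct} if its objects can be given degrees in a well-ordered
  set so that every non-identity morphism strictly raises the degree.
  A \emph{Reedy category} is a category $C$ with wide subcategories $C_-$ and $C_+$
  such that:
  \begin{enumerate}
    \item every morphism is uniquely a composite $ds$ with $s\in C_-$ and $d\in C_+$;
    \item for some function $\deg$ from $\Ob C$ to an ordinal $\lambda$, the
      non-identities of $C_+$ strictly raise $\deg$ and those of $C_-$ strictly
      lower it.
  \end{enumerate}
\end{definition}

We draw morphisms of $C_-$ as $\twoheadrightarrow$ and those of $C_+$ as
$\rightarrowtail$. For composable $g$ and $h$ we have
\begin{equation}\label{eq:cancel}
  g\in C_+ \text{ and } gh\in C_+ \quad\Longrightarrow\quad h\in C_+.
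\end{equation}
Indeed, if $h=ds$ is the factorization of $h$, then $(gd)s$ is that of $gh$, so
$s=\id$.

\subsection{Localizations, colimits and Kan extensions}

For a category $D$, a set $W$ of its morphisms and a quasicategory $Q$, let
$\Fun_W(D,Q)\subseteq\Fun(D,Q)$ be the full subcategory of functors sending $W$ to
equivalences. Recall that a natural transformation is an equivalence precisely when
all its components are.

\begin{definition}[{\cite[Tag~\ktag{01MP}]{kerodon}}]
  A functor $p\colon D\to C$ is an \emph{$(\infty,1)$-localization at $W$} if, for
  every quasicategory $Q$, precomposition with $p$ gives an equivalence
  $p^*\colon\Fun(C,Q)\to\Fun_W(D,Q)$.
\end{definition}

We say that a diagram $G\colon J\to Q$ \emph{attains its colimit at} $j\in J$ if it
has a colimit and the leg $G(j)\to\operatorname{colim}G$ of the colimit cocone is an
equivalence. This property is invariant under natural equivalence of diagrams.

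\begin{proposition}[{Right adjoints are cofinal,
  \cite[Theorem~4.1.3.1 and Proposition~4.1.1.8]{htt}}]\label{prop:cofinal}
  Let $v\colon I\to J$ be a functor that has a left adjoint, and let $G\colon J\to Q$
  be a diagram in a quasicategory. Then restriction of cocones $Q_{G/}\to Q_{Gv/}$ is
  an equivalence. In particular, $G$ attains its colimit at $v(i)$ if and only if
  $Gv$ attains its colimit at $i$.
\end{proposition}

Taking $I$ to be a point, we see that a diagram attains its colimit at any terminal
object of its domain.

For $p\colon D\to C$ and $c\in C$, the \emph{comma category} $p/c$ has as objects the
pairs $(X,f)$ with $X\in D$ and $f\colon pX\to c$. A morphism $(X,f)\to(Y,g)$ is a
morphism $\varphi\colon X\to Y$ with $g\circ p(\varphi)=f$. We write
$\pi_c\colon p/c\to D$ for the projection.

\begin{proposition}[{Pointwise Kan extensions,
  \cite[Tags~\ktag{02YC}, \ktag{0300} and~\ktag{0309}]{kerodon}}]\label{prop:kan}
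  Let $p\colon D\to C$ be a functor and $F\colon D\to Q$ a diagram in a quasicategory.
  Suppose that $F\pi_c$ has a colimit for every $c\in C$. Then there are a functor
  $\bar F\colon C\to Q$ and a natural transformation $\eta\colon F\to\bar Fp$ such that:
  \begin{enumerate}
    \item for every $c$, the morphisms $\bar F(f)\circ\eta_X$, where $(X,f)\in p/c$,
      are the legs of a colimit cocone from $F\pi_c$ to $\bar F(c)$;
    \item for every $H\colon C\to Q$, the following composite is a homotopy
      equivalence:
      \[
        \Map(\bar F,H)\xrightarrow{\,p^*\,}\Map(\bar Fp,Hp)
        \xrightarrow{\,\eta^*\,}\Map(F,Hp).
      \]
  \end{enumerate}
\end{proposition}

Neither proposition requires $Q$ to be cocomplete.

\section{The category of chains in a Reedy category}
\label{sec:down}

This section recalls Sato's construction
\cite[Definitions~3.3, 3.6--3.8, 7.1 and~7.2]{sato} in lighter notation, and checks
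that it is well defined.

\begin{definition}
  A \emph{chain} of length $m\ge0$ is a sequence
  $X=(X_0\twoheadrightarrow\dotsb\twoheadrightarrow X_m)$ of $m$ composable
  non-identity morphisms of $C_-$. For $i\le j$ we write $X_{i,j}\colon X_i\to X_j$
  for the composite. The chain of length $0$ at an object $z$ is denoted by $\pt z$.

  Let $X$ and $Y$ be chains of lengths $m$ and $n$. A \emph{ladder}
  $(\alpha,\theta)\colon X\to Y$ consists of an order-preserving map
  $\alpha\colon\{0,\dotsc,m\}\to\{0,\dotsc,n\}$ and \emph{rungs}
  $\theta_i\colon X_i\rightarrowtail Y_{\alpha(i)}$ in $C_+$ such that
  \[
    \theta_jX_{i,j}=Y_{\alpha(i),\alpha(j)}\theta_i\qquad(i\le j).
  \]
  Its composite with $(\beta,\rho)\colon Y\to Z$ is
  $(\beta\alpha,(\rho_{\alpha(i)}\theta_i)_i)$.
\end{definition}

Below, $m$ and $n$ always denote the lengths of $X$ and $Y$.

The map $\alpha$ of a ladder is automatically injective, as Sato also notes. For if
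$\alpha(i)=\alpha(i+1)$, then $\theta_{i+1}X_{i,i+1}=\theta_i\in C_+$, and uniqueness
of factorization would make $X_{i,i+1}$ an identity.

For parallel ladders $X\to Y$, we write $(\alpha,\theta)\le(\alpha',\theta')$ if the
second is obtained from the first by sliding the rungs along $Y$, that is, if
\[
  \alpha(i)\le\alpha'(i)\quad\text{and}\quad
  \theta'_i=Y_{\alpha(i),\alpha'(i)}\theta_i\qquad\text{for all }i.
\]
Composition preserves this order: if also $(\beta,\rho)\le(\beta',\rho')\colon Y\to Z$,
then $\beta\alpha\le\beta\alpha'\le\beta'\alpha'$ and
\[
  \rho'_{\alpha'(i)}\theta'_i
  =Z_{\beta\alpha'(i),\beta'\alpha'(i)}\,\rho_{\alpha'(i)}\,Y_{\alpha(i),\alpha'(i)}\,\theta_i
  =Z_{\beta\alpha(i),\beta'\alpha'(i)}\,\rho_{\alpha(i)}\theta_i.
\]
Hence the equivalence relation generated by $\le$ is compatible with composition.

\begin{definition}[$\Down(C)$]\label{def:down}
  The objects of $\Down(C)$ are the chains. Its morphisms are the classes $[a]$ of
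  ladders $a$ under the equivalence relation generated by $\le$.
\end{definition}

\begin{definition}[The functor $\last$]\label{def:last}
  Define $\last\colon\Down(C)\to C$ by
  \[
    \last X=X_m,\qquad
    \last(\alpha,\theta)=Y_{\alpha(m),n}\theta_m
    \quad\text{for }(\alpha,\theta)\colon X\to Y.
  \]
  Let $W$ be the set of morphisms of $\Down(C)$ that $\last$ sends to identities.
\end{definition}

Sliding a rung does not change $Y_{\alpha(m),n}\theta_m$, so $\last$ is well defined on
classes. It clearly preserves identities. It preserves composites because, for
$(\beta,\rho)\colon Y\to Z$ with $Z$ of length $k$,
\[
  Z_{\beta(n),k}\,\rho_n\,Y_{\alpha(m),n}\,\theta_m
  =Z_{\beta\alpha(m),k}\,\rho_{\alpha(m)}\theta_m.
\]

\section{Directness and finiteness}
\label{sec:direct}

Both properties can be read off from ladders, without describing their equivalence
classes.

\begin{proposition}\label{prop:direct}
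  The category $\Down(C)$ is direct, and it is finite if $C$ is finite.
\end{proposition}
\begin{proof}
  Well-order $\coprod_{m\ge0}\lambda^{m+1}$ first by length and then lexicographically,
  and give $X$ the degree $(\deg X_0,\dotsc,\deg X_m)$. Let
  $(\alpha,\theta)\colon X\to Y$ be a ladder. Since $\alpha$ is injective, $m\le n$.
  If $m<n$, the degree rises. If $m=n$, then $\alpha=\id$ and $\deg X_i\le\deg Y_i$ for
  each $i$, with equality only if $\theta_i=\id$. Thus every non-identity ladder
  strictly raises the degree, and hence so does every non-identity morphism of
  $\Down(C)$.

  The objects in a chain have strictly decreasing degrees, so they are distinct.
  If $C$ is finite, there are therefore finitely many chains, and finitely many ladders
  between any two.
\end{proof}

\section{Two adjunctions used in the proof of
  \texorpdfstring{$(\infty,1)$}{(infinity,1)}-localization}
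\label{sec:adj}

This section contains all the combinatorics of the localization proof, and involves only
ordinary categories. It rests on one observation: if $\last$ sends a ladder into $C_+$,
then the last rung of that ladder can be slid to the end of the target.

Given a chain $X$ and a non-identity $s\colon X_m\twoheadrightarrow z$ in $C_-$, let
$X^s$ be the chain obtained by appending $s$ to $X$. Let $u\colon X\to X^s$ be the
ladder with $\alpha(i)=i$ and identity rungs, so that $\last u=s$. We also write $u$
for its class.

\begin{lemma}\label{lem:rung}
  Let $Y$ be a chain, and let $e\colon z\rightarrowtail Y_n$ be in $C_+$.
  \begin{enumerate}
    \item There is a unique morphism $\psi\colon\pt z\to Y$ in $\Down(C)$ with
      $\last\psi=e$.
    \item Let $X$ and $s$ be as above, and let $\varphi\colon X\to Y$ in $\Down(C)$
      satisfy $\last\varphi=es$. Then there is a unique morphism
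      $\psi\colon X^s\to Y$ in $\Down(C)$ with $\psi u=\varphi$ and $\last\psi=e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) The ladder whose only rung is $e\colon z\rightarrowtail Y_n$ lies over $e$, and
  every ladder $\pt z\to Y$ over $e$ is $\le$ this one.

  (2) For a ladder $a=(\alpha,\theta)\colon X\to Y$, the equation $\last a=es$ says
  that the square
  \[
    \begin{tikzcd}
      X_m \ar[r, tail, "\theta_m"] \ar[d, two heads, "s"']
      & Y_{\alpha(m)} \ar[d, two heads, "{Y_{\alpha(m),n}}"] \\
      z \ar[r, tail, "e"'] & Y_n
    \end{tikzcd}
  \]
  commutes. Adding $e$ as a last rung therefore turns each representative $a$ of
  $\varphi$ into a ladder $\bar a\colon X^s\to Y$ with $\bar au=a$ and $\last\bar a=e$.
  Since $a\le a'$ implies $\bar a\le\overline{a'}$, the class $\psi=[\bar a]$ does not
  depend on the representative $a$.

  For uniqueness, let $b\colon X^s\to Y$ be a ladder with $[bu]=\varphi$ and
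  $\last b=e$. Sliding the last rung of $b$ to $Y_n$ turns it into $e$. That is,
  $b\le\overline{bu}$, and so $[b]=[\overline{bu}]=\psi$.
\end{proof}

Now fix $c\in C$. Let $K={\last}/c$, and let $K_+\subseteq K$ be the full subcategory of
pairs $(Y,g)$ with $g\in C_+$. By \eqref{eq:cancel}, every morphism $\psi$ of $K_+$ has
$\last\psi\in C_+$. So there is a functor to the slice of $C_+$ over $c$,
\[
  r\colon K_+\to C_+/c,\qquad r(Y,g)=(Y_n,g),\quad r(\psi)=\last\psi.
\]

\begin{lemma}\label{lem:first}
  The inclusion $K_+\subseteq K$ has a left adjoint.
\end{lemma}
\begin{proof}
  We need a universal arrow from each $(X,f)\in K$ to an object of $K_+$. If
  $f\in C_+$, the identity is one. Otherwise $f$ factors as $ds$ with $s\ne\id$, and we
  claim that $u\colon(X,f)\to(X^s,d)$ is one.

  Let $\varphi\colon(X,f)\to(Y,g)$ with $g\in C_+$, and let $\last\varphi=es'$ be the
  factorization. Then $(ge)s'=f=ds$, so $s'=s$ and $ge=d$. Lemma~\ref{lem:rung}(2) now
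  gives $\psi\colon(X^s,d)\to(Y,g)$ with $\psi u=\varphi$. Any other such morphism
  $\psi'$ has $\last\psi'\in C_+$ and $(\last\psi')s=es$. Uniqueness of factorization
  gives $\last\psi'=e$, and hence $\psi'=\psi$ by the same lemma.
\end{proof}

\begin{lemma}\label{lem:second}
  The functor $r$ has a left adjoint $\ell$ with $\ell(z,d)=(\pt z,d)$, and $\pi_c$
  sends the components of the counit $\varepsilon\colon\ell r\to\id$ into $W$.
\end{lemma}
\begin{proof}
  A morphism $(z,d)\to r(Y,g)$ is a morphism $e\colon z\rightarrowtail Y_n$ of $C_+$
  with $ge=d$. By Lemma~\ref{lem:rung}(1), it equals $r(\psi)$ for exactly one
  $\psi\colon(\pt z,d)\to(Y,g)$. So the identity $(z,d)\to r(\pt z,d)$ is a universal
  arrow, and we obtain $\ell\dashv r$ with identity unit. A triangle identity then
  gives $r\varepsilon=\id$, which is the second claim.
\end{proof}

\section{The proof of \texorpdfstring{$(\infty,1)$}{(infinity,1)}-localization}
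\label{sec:loc}

Write $D=\Down(C)$ and $p=\last$, and let $Q$ be any quasicategory. We first compute the
colimits that appear in Proposition~\ref{prop:kan}, and then deduce the universal
property.

\begin{lemma}\label{lem:colimit}
  For $F\in\Fun_W(D,Q)$ and $c\in C$, the diagram $F\pi_c\colon K\to Q$ attains its
  colimit at $t=(\pt c,\id_c)$.
\end{lemma}
\begin{proof}
  Let $G$ be the restriction of $F\pi_c$ to $K_+$. The object $r(t)=(c,\id_c)$ is
  terminal in $C_+/c$, so $G\ell$ attains its colimit at $r(t)$. Since $r$ has a left
  adjoint, Proposition~\ref{prop:cofinal} shows that $G\ell r$ attains its colimit at
  $t$. As $F$ inverts $W$, the transformation $G\varepsilon\colon G\ell r\to G$ is an
  equivalence by Lemma~\ref{lem:second}. Thus $G$ attains its colimit at $t$. By
  Lemma~\ref{lem:first} and Proposition~\ref{prop:cofinal}, so does $F\pi_c$.
\end{proof}

\begin{theorem}\label{thm:loc}
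  The functor $p^*\colon\Fun(C,Q)\to\Fun_W(D,Q)$ is an equivalence.
\end{theorem}
\begin{proof}
  The functor takes values in $\Fun_W(D,Q)$ because $p$ sends $W$ to identities.

  Let $F\in\Fun_W(D,Q)$. By Lemma~\ref{lem:colimit} and Proposition~\ref{prop:kan}, there
  is a left Kan extension $\eta\colon F\to\bar Fp$. Its component $\eta_{\pt c}$ is the
  leg at $(\pt c,\id_c)$ of a colimit cocone of $F\pi_c$, and is therefore an
  equivalence. For any chain $X$, Lemma~\ref{lem:rung}(1) with $e=\id$ provides a
  morphism $\pt{X_m}\to X$ in $W$. Both $F$ and $\bar Fp$ invert it, so $\eta_X$ is an
  equivalence by naturality. Hence $\eta$ is an equivalence, and $p^*$ is essentially
  surjective.

  Since $\eta$ is an equivalence, Proposition~\ref{prop:kan}(2) also shows that
  \[
    p^*\colon\Map(\bar F,H)\to\Map(\bar Fp,Hp)
  \]
  is a homotopy equivalence for every $H\colon C\to Q$. For full faithfulness it thus
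  suffices to show that every $E\colon C\to Q$ is equivalent to some $\bar F$. Take
  $F=Ep$. Proposition~\ref{prop:kan}(2) gives $\gamma\colon\bar F\to E$ with
  $(\gamma p)\circ\eta\simeq\id_F$, so $\gamma p$ is an equivalence. As $p$ is
  surjective on objects, $\gamma$ is an equivalence.
\end{proof}

\section{Conclusion: proof of the main theorem}
\label{sec:conclusion}

It remains to put the pieces together.

\begin{theorem}[Theorem~\ref{thm:main}, restated]
  For every small Reedy category $C$, the category $\Down(C)$ is direct, it is finite if
  $C$ is finite, and $\last\colon\Down(C)\to C$ is an $(\infty,1)$-localization at $W$.
\end{theorem}
\begin{proof}
  The first two assertions are Proposition~\ref{prop:direct}. The third is
  Theorem~\ref{thm:loc}, in which the quasicategory $Q$ was arbitrary.
\end{proof}

\end{document}
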